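\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[The form spectrum in positive curvature]{The spectrum of the Laplacian on forms over positively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J50; Secondary: 53C20}
\keywords{essential spectrum, Hodge Laplacian, positive sectional curvature}

\begin{abstract}
We prove that every closed subset of $[0,\infty)$ containing a half-line is the essential spectrum of the Laplacian on $4$-forms for some complete metric of positive sectional curvature on $\R^9$. The same holds, in suitable degrees, in every dimension $n\geq 9$. The proof inserts a sequence of collapsing sphere bundles, each carrying one prescribed eigenvalue, into a convex hypersurface.
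\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a complete noncompact Riemannian manifold, and let $\Delta=d\delta+\delta d$ be the Hodge Laplacian acting on square integrable $k$-forms. We write $\sigma(k,M)$ for its spectrum. The essential spectrum $\ess(k,M)$ is what remains after the isolated eigenvalues of finite multiplicity are removed. Both are closed subsets of $[0,\infty)$.

On functions, the sign of the curvature determines these sets: they equal $[0,\infty)$ whenever the Ricci curvature is nonnegative \cite{Wang}. On forms, Escobar and Freire reached the same conclusion for nonnegatively curved manifolds under additional hypotheses \cite{EF}. Charalambous and Lu proved that a noncompact flat manifold has $\ess(k,M)=[\alpha,\infty)$, where $\alpha$ may be positive \cite{CL1}. They later showed that $\ess(k,M)$ is empty or a half-line if the curvature tensor tends to zero at infinity, and conjectured that asymptotically nonnegative Ricci curvature is enough \cite[Theorem 1.2 and Conjecture 1.6]{CL2}.

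We show that even positive sectional curvature does not force connectedness, and that the part of the essential spectrum below a half-line can be prescribed at will.

\begin{thm}\label{main}
Suppose that $4\leq k\leq n/2$ and that $n-k$ is odd. Let $S$ be any closed subset of $[0,\infty)$ which contains a half-line. Then there is a complete manifold $M$ of positive sectional curvature, diffeomorphic to $\R^n$, such that
\[
\ess(k,M)=\ess(n-k,M)=S.
\]
\end{thm}

Every dimension $n\geq9$ is covered, by taking $k=4$ for odd $n$ and $k=5$ for even $n$. The set $S$ can be $\{0\}\cup[1,\infty)$, for instance, or the union of a Cantor set and a half-line.

The reason to expect a half-line is that a nonnegatively curved manifold almost splits off a line near infinity. In our examples there are large regions which collapse to $\R^{k-2}$, with fibers that are spheres with very short Hopf circles. The low spectrum of such a region is governed by two quantities: the volume of the projective space of Hopf circles, and the $L^2$ norm of its Euler class. We find spheres on which the Euler class concentrates in a tiny set. Its norm can then be changed by a large factor over a unit ball of $\R^{k-2}$, at an arbitrarily small cost in curvature. The limit space is translation invariant, but the limit operator is not, and it has an isolated eigenvalue that we can prescribe.

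Gaps in the essential spectrum are known to occur in the presence of negative curvature; see \cite{Don} for forms and \cite{Lott1,ST} for functions. Several of our tools are classical. Hempel, Seco and Simon prescribed the essential spectrum of a Neumann Laplacian by using a sequence of almost decoupled pieces \cite{HSS}. We shorten the Hopf circles by Cheeger's deformation \cite{Ch}. That shrinking the orbits of a group action produces small eigenvalues on forms is due to Colbois and Courtois \cite{CC}, and in general to Lott \cite{Lott3}. The limit operator is found by the adiabatic method of \cite{MM,Dai}; compare also \cite{Lott2}. The new ingredients are the family of spheres in Section \ref{S3} and its realization in positive curvature in Section \ref{S4}. The spectrum is computed in Section \ref{S5}.

\section{The Spectrum of a Collapsing Sphere Bundle}\label{S2}

Throughout the paper we write $k=p+2$ and $n-k=2m+1$, so that
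\[
p\geq2,\qquad m\geq 2,\qquad k\leq 2m+1,\qquad n=p+2m+3.
\]
Two metrics are \emph{$\Lambda$-equivalent} if $\Lambda^{-1}g\leq g'\leq\Lambda g$. We set $D=d+\delta$ and $Q(\omega)=\|d\omega\|^2+\|\delta\omega\|^2$. For a real smooth function $\chi$ and a smooth compactly supported form $\omega$ we have the localization formula
\begin{equation}\label{IMS}
Q(\chi\omega)=\operatorname{Re}(\Delta\omega,\chi^2\omega)+\big\||d\chi|\,\omega\big\|^2 .
\end{equation}

We begin with a version of Dodziuk's continuity theorem \cite{Dod}; see also \cite{CL3}.

\begin{lem}\label{asym}
Let $g,g'$ be complete metrics which, for every $\eta>0$, are $(1+\eta)$-equivalent outside a compact set. Then they have the same essential spectrum on $k$-forms.
\end{lem}

\begin{proof}
A compactly supported change of metric does not affect the essential spectrum, so we may assume $(1+\eta)$-equivalence everywhere. Let $u=(D-i)^{-1}\alpha$ and $v=(D'+i)^{-1}\beta$. Both lie in the maximal domain of $d$. By completeness,
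\[
(\alpha,v)=(du,v)+(u,dv)-i(u,v),
\]
and $(u,\beta)'$ is the same expression computed with $g'$. Hence $(D-i)^{-1}-(D'-i)^{-1}$ has norm $O(\eta)$. The same holds with $-i$ in place of $i$, and therefore for $(\Delta+1)^{-1}-(\Delta'+1)^{-1}$. The two Hilbert spaces are identified by a pointwise isometry of the form $1+O(\eta)$, so the essential spectra of these resolvents are $O(\eta)$-close. Now let $\eta\to0$.
\end{proof}

Let $\Sigma=S^{2m+3}\subset\C^{m+2}$ and $\PP=\Sigma/S^1=\C P^{m+1}$. Denote by $\xi$ the generator of scalar multiplication by $S^1$ and by $\gamma$ the standard connection form, with $\gamma(\xi)=1$. The Euler form $e=d\gamma$ is a closed form on $\PP$. For a metric $\bar g$ on $\PP$ let $\alpha_j$ be the harmonic representative of $e^j$, and put
\[
N_j(\bar g)=\|\alpha_j\|^2,\qquad 0\leq j\leq m+1 .
\]
This is the least squared norm of a closed form cohomologous to $e^j$. The $\alpha_j$ span the harmonic forms, so $*\alpha_j$ is a multiple of $\alpha_{m+1-j}$, and
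\begin{equation}\label{dual}
N_jN_{m+1-j}=\Big(\int_\PP e^{m+1}\Big)^2 .
\end{equation}

Our lower bounds for the spectrum will come from chain homotopies. A \emph{contraction} is an operator $K$ of degree $-1$ on the forms of $\Sigma$, continuous in $C^\infty$ and in $L^2$, such that $K^2=0$, and $dK+Kd=1$ in degrees $1,\dots,2m+2$. If $\Omega\subset\R^p$ is open, $K$ acts on the forms of $\Omega\times\Sigma$ by $K(dy^I\wedge\alpha)=(-1)^{|I|}dy^I\wedge K\alpha$.

For any metric on $\Omega\times\Sigma$, the $L^2$ product is an integral over $y\in\Omega$ of inner products along the fibers. Thus $K$ has a norm on each fiber. If the metric is the orthogonal sum of a metric on $\Omega$ and a family of metrics on $\Sigma$, this is just its norm on the forms of $\Sigma$. Passing to a $\Lambda$-equivalent metric changes it by a factor of at most $\Lambda^{2n}$.

\begin{lem}\label{contr}
Let $\omega$ be a smooth compactly supported $k$-form on $\Omega\times\Sigma$. If a contraction has norm at most $c$ on every fiber meeting the support of $\omega$, then $\|\omega\|^2\leq c^2Q(\omega)$.
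\end{lem}

\begin{proof}
The components of $\omega$ have fiber degree between $2$ and $2m+1$. Hence $\omega=dK\omega+Kd\omega$, and $\|\omega\|^2=(K\omega,\delta\omega)+(d\omega,K^*\omega)$. Since $K^2=0$, the operators $K^*K$ and $KK^*$ have orthogonal ranges, so $\|K\omega\|^2+\|K^*\omega\|^2\leq c^2\|\omega\|^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

One example is $K^\circ=\delta\Delta^{-1}$, formed with the unit round metric. The positive eigenvalues of the unit sphere on forms are at least its dimension, so $K^\circ$ has norm at most $r$ on the round sphere of radius $r$.

We need a second example, adapted to short Hopf circles. Fix a metric $\bar g_0$ on $\PP$, with harmonic forms $\alpha_j$ and harmonic projection $\Pi$. Let $T$ be $\Pi$ followed by the map $\alpha_{j+1}\mapsto\alpha_j$, $\alpha_0\mapsto0$. Let $\kappa(\bar g)$ be the norm of this fixed operator in the metric $\bar g$. Then $\kappa$ is continuous in the $C^0$ topology, and
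\begin{equation}\label{kappa}
\kappa(r^2\bar g)=r^2\kappa(\bar g),\qquad \kappa(\bar g_0)^2=\max_{0\leq j\leq m}\frac{N_j(\bar g_0)}{N_{j+1}(\bar g_0)} .
\end{equation}

\begin{lem}\label{sharpK}
There is a contraction $K$, depending only on $\bar g_0$, whose norm in any metric $r^2\bar g+\ell^2\gamma^2$ is at most
\[
\frac{r^2}{\ell}\,\kappa(\bar g)+C(r+\ell).
\]
The constant $C$ is uniform over the metrics $\bar g$ which are $\Lambda$-equivalent to $\bar g_0$, for each fixed $\Lambda$.
\end{lem}

\begin{proof}
On forms with zero $S^1$-average put $K=\iota_\xi\mathcal L_\xi^{-1}$. This has square zero and norm at most $\ell$, and $dK+Kd=1$ by Cartan's formula.

On invariant forms we use the standard homological perturbation formula. Such a form is $\omega=\alpha+\gamma\wedge\beta$ with $\alpha,\beta$ forms on $\PP$, and $d\omega=d\alpha+e\wedge\beta-\gamma\wedge d\beta$. Let $G=\delta\Delta^{-1}$ on $(\PP,\bar g_0)$, and set
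\[
K_1\omega=G(\alpha+e\wedge G\beta)-\gamma\wedge G\beta,\qquad \Pi'=1-dK_1-K_1d.
\]
From $dG+Gd=1-\Pi$ we obtain
\[
\Pi'\omega=\Pi(\alpha+e\wedge G\beta)+\gamma\wedge\Pi\beta-G(e\wedge\Pi\beta).
\]
Thus $\Pi'$ is a projection, commuting with $d$, onto the span of the forms $\alpha_j$ and $\beta_j=\gamma\wedge\alpha_j-G(e\wedge\alpha_j)$. These satisfy $d\beta_j=\alpha_{j+1}$. The identities $G^2=G\Pi=\Pi G=0$ give $K_1^2=K_1\Pi'=\Pi'K_1=0$. Define $K_2\alpha_{j+1}=\beta_j$ and $K_2\alpha_0=K_2\beta_j=0$. Then $K=K_1+K_2\Pi'$ has the required algebraic properties, and
\[
K(\alpha+\gamma\wedge\beta)=K_{11}\alpha+K_{12}\beta+\gamma\wedge(T\alpha+K_{22}\beta),
\]
where $K_{11},K_{22},K_{12}$ are fixed bounded operators on $\PP$ of degrees $-1,-1,0$. By scaling, they contribute $O(r)$, $O(r)$ and $O(\ell)$ to the norm. The operator $T$ contributes $r^2\kappa(\bar g)/\ell$.
\end{proof}

We now describe the model manifolds. Let $\bar g_y$, $y\in\R^p$, be a smooth family of metrics on $\PP$, equal to a fixed metric outside a compact set. Write $N_j(y)=N_j(\bar g_y)$, let $N_j^\infty$ be its value at infinity, and put
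\[
a^2=\frac{N_0^\infty}{N_1^\infty},\qquad \mu(y)=\frac{N_1^\infty}{N_1(y)},\qquad \nu(y)=\frac{N_0^\infty}{N_0(y)} .
\]
Let $L$ be the self-adjoint operator on $L^2(\R^p,\mu\,dy)$ with Rayleigh quotient
\begin{equation}\label{L}
\frac{\int(\mu|\nabla u|^2+\nu u^2)\,dy}{\int\mu u^2\,dy}.
\end{equation}
Since $\mu=\nu=1$ near infinity, $\ess(L)=[1,\infty)$. Finally, let $W_\eps$ be $\R^p\times\Sigma$ with the metric
\begin{equation}\label{W}
dy^2+\eps^2\bar g_y+a^2\eps^4\gamma^2 .
\end{equation}
We measure the distance between two spectra by the Hausdorff distance between their images under $\lambda\mapsto(1+\lambda)^{-1}$.

\begin{prop}\label{adiab}
Assume that
\begin{equation}\label{hyp}
a^2N_{j+1}(y)\geq N_j(y)\qquad\text{for all $y$ and } 1\leq j\leq m-1 .
\end{equation}
Then $\sigma(k,W_\eps)\to\sigma(L)$ as $\eps\to0$.
\end{prop}

\begin{proof}
On forms with zero $S^1$-average, the proof of Lemma \ref{contr} with $\iota_\xi\mathcal L_\xi^{-1}$ gives $\Delta\geq(a\eps^2)^{-2}$. It remains to consider invariant forms.

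Multiply each component of degree $r$ along $\PP$ and degree $c\in\{0,1\}$ in $\gamma$ by $\eps^{-r-2c}$. Up to a constant factor this is an isometry onto the invariant forms of $W_1$. It transforms $d$ into $\eps^{-1}d_V+d_H+E$, where $d_V$ and $d_H$ differentiate along $\PP$ and $\R^p$, and $E=e\wedge\iota_\xi$. Thus $D$ becomes
\[
D_\eps=\eps^{-1}D_V+D_H+E+E^*,
\]
where $D_V=d_V+d_V^*$ and $D_H=d_H+d_H^*$. Let $P$ be the orthogonal projection onto $\ker D_V$. It is a smooth family of finite rank smoothing operators on the fibers, constant for large $|y|$. Hence the off-diagonal part $Y=PD_\eps P^\perp+P^\perp D_\eps P$ is bounded and independent of $\eps$.

The anticommutator of $D_V$ and $D_H$ is a first order operator which differentiates only along the fibers. Indeed, $d_V$ anticommutes with $d_H$, and $d_H^*$ differs by a term of order zero from $-\sum\iota_{\partial/\partial y_j}\partial/\partial y_j$, which also anticommutes with $d_V$. The remaining terms are adjoint to these. If $Pu=0$ and $\eps$ is small, the elliptic estimate on the fibers therefore gives
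\[
\|(\eps^{-1}D_V+D_H)u\|^2\geq\eps^{-2}\|D_Vu\|^2-C\eps^{-1}\|D_Vu\|\,\|u\|\geq c\,\eps^{-2}\|u\|^2 .
\]
Since $E$ and $Y$ are bounded, the block diagonal resolvent $\mathcal R=(D_\eps-Y-i)^{-1}$ is $O(\eps)$ on the range of $P^\perp$. Consequently $\mathcal RY\mathcal R=O(\eps)$, and
\[
(D_\eps-i)^{-1}=\mathcal R-\mathcal RY\mathcal R+\mathcal RY\mathcal RY(D_\eps-i)^{-1}=(D_0-i)^{-1}P+O(\eps),
\]
where $D_0=d_0+d_0^*$ and $d_0=P(d_H+E)P$. It follows that $(D_\eps^2+1)^{-1}\to(D_0^2+1)^{-1}P$ in norm. Both operators preserve the degree, so it suffices to show that $D_0^2$ has spectrum $\sigma(L)$ in degree $k$.

The range of $P$ consists of forms on $\R^p$ with values in the span of the $\alpha_j(y)$ and $\gamma\wedge\alpha_j(y)$. Up to a common constant, these generators have squared norms $N_j$ and $N_j/a^2$. The $y$-derivatives of $\alpha_j(y)$ are exact on $\PP$. Hence $d_0$ acts by exterior differentiation of the coefficients and by $\gamma\wedge\alpha_j\mapsto\alpha_{j+1}$. The generators $\alpha_0$ and $\gamma\wedge\alpha_{m+1}$ do not occur in degree $k$. The rest of the complex is the orthogonal sum of the subcomplexes $\mathcal C_j$, $0\leq j\leq m$, generated by $\gamma\wedge\alpha_j$ and $\alpha_{j+1}$.

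For $1\leq j\leq m-1$, the homotopy $\alpha_{j+1}\mapsto\gamma\wedge\alpha_j$ has norm at most $1$ by \eqref{hyp}. As in Lemma \ref{contr}, the spectrum of $\mathcal C_j$ lies in $[1,\infty)\subset\sigma(L)$.

An element of $\mathcal C_0$ of degree $k=p+2$ can be written as $\omega=uN_1^{-1}dy_1\wedge\dots\wedge dy_p\wedge\alpha_1$. It satisfies $d_0\omega=0$ and
\[
\|\omega\|^2=\int\frac{u^2}{N_1},\qquad \|d_0^*\omega\|^2=\int\Big(\frac{|\nabla u|^2}{N_1}+\frac{a^2u^2}{N_0}\Big).
\]
The quotient of these is \eqref{L}. Finally, $\mathcal C_m$ occurs in degree $k$ only if $k=2m+1$, through the forms $u\,\gamma\wedge\alpha_m$. By \eqref{dual} their Rayleigh quotient is again \eqref{L}.
\end{proof}

\section{Spheres on which the Euler Class Concentrates}\label{S3}

Write $z=(z_1,z_2)\in\C^m\times\C^2$. Let $A\geq1$, and let $\theta>0$ be sufficiently small in terms of $A$. For $s\in\R$ and $\varrho\geq0$ define
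\begin{align*}
F_1(z)&=\theta^{-1}\big(|z_1|^2+\theta^4|z_2|^2+\varrho^2\big)^{1/2},\\
F_2(z,s)&=A\big(\theta^4|z_1|^2+|z_2|^2+s^2+\varrho^2\big)^{1/2},
\end{align*}
and
\begin{equation}\label{gf}
g=|dz|^2+dF_1^2,\qquad f(z,s)=F_1+F_2-(\theta^{-1}+A)\varrho .
\end{equation}
The functions $F_1,F_2,f$ are homogeneous of degree one in $(z,s,\varrho)$. They are smooth away from $z=0$ even when $\varrho=0$; the parameter $\varrho$ serves only to round off the vertex. The level sets of $f(\cdot,s)$ above its minimum are $S^1$-invariant radial graphs, and we identify them with $\Sigma$ by $z\mapsto z/|z|$.

\begin{lem}\label{convex}
Let $\varrho>0$. Then $g$ has nonnegative sectional curvature, and $f$ has positive definite Hessian on $(\C^{m+2}\times\R,\,g+ds^2)$. There is a diffeomorphism $z\mapsto Z$ of $\C^{m+2}$ such that $f(z,0)=|Z|^2$.
\end{lem}

\begin{proof}
The metric $g$ is that of the graph of a convex function. In terms of Euclidean derivatives and inner products,
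\[
\Hess f=\Hess_0F_2+\frac{1-\langle dF_1,dF_2\rangle}{1+|dF_1|^2}\,\Hess_0F_1 .
\]
Here $\Hess_0F_2>0$, $\Hess_0F_1\geq0$, and $\langle dF_1,dF_2\rangle\leq\theta^{-1}\cdot A\theta^2+\theta\cdot A<1$.

We have $f(z,0)=F(|z_1|^2,|z_2|^2)$ for a smooth proper function $F$ with positive partial derivatives and $F(0,0)=0$. Take $Z_1,Z_2$ to be the positive multiples of $z_1,z_2$ with $|Z_1|^2=F(|z_1|^2,0)$ and $|Z_2|^2=F(|z_1|^2,|z_2|^2)-F(|z_1|^2,0)$.
\end{proof}

For the rest of this section let $\varrho=0$ and $0\leq s\leq A^2\theta$. Let $X(s)$ be the sphere $\{f(\cdot,s)=1\}$ with the metric induced by $g$. Let $\bar g(s)$ be the quotient metric on $\PP$, and write $N_j[s]=N_j(\bar g(s))$.

\begin{lem}\label{norms}
There is a constant $C$, depending only on $m$, such that
\begin{align}
&C^{-1}\leq A^2\theta^{1-2m}N_0[s]\leq C,\label{N0}\\
&(CA)^{-1}\leq\theta^{4j-2m-2}N_j[s]\leq CA\qquad(1\leq j\leq m),\label{Nj}\\
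&N_1[0]\geq C^{-1}A\,N_1[A^2\theta].\label{N1}
\end{align}
\end{lem}

\begin{proof}
Put $w=|z_1|$ and $v=|z_2|$. The equation $F_1+F_2=1$ defines a curve in the $(w,v)$-plane along which $v$ increases from $0$ while $w$ decreases to $0$. On this curve $w\leq\theta$ and $v\leq1/A$. Where $v\leq2\theta$ the function $F_2$ is small, so $w\geq\theta/2$ there. Let $r$ be the arclength of the curve for $g$. Since $dF_1=-dF_2$ along it,
\begin{equation}\label{dr}
\max(|dv|,|dF_2|)\leq dr\leq2|dw|+\big(1+A\min(1,v/s)\big)|dv| .
\end{equation}
Let $\gamma_1,\gamma_2$ be the standard connection forms of $S^{2m-1}$ and $S^3$. Then
\[
\bar g(s)=dr^2+w^2g_{\C P^{m-1}}+v^2g_{\C P^1}+\frac{w^2v^2}{w^2+v^2}(\gamma_1-\gamma_2)^2 .
\]
Up to a constant, the volume of a level set of $r$ is
\[
V=w^{2m-1}v^3(w^2+v^2)^{-1/2}\leq\theta^{2m-1}v^2 .
\]

By \eqref{dr} the curve has length at most $4$, which gives the upper bound in \eqref{N0}. The arc $1/4\leq F_2\leq1/2$ has length at least $1/4$, and on it $w$ and $v$ are comparable to $\theta$ and $1/A$. This gives the lower bound.

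Let $\chi$ be a fixed smooth function of $v/\theta$, equal to $1$ for $v\leq\theta$ and to $0$ for $v\geq2\theta$. Then $\chi\gamma_1+(1-\chi)\gamma_2$ is a smooth connection form on $\Sigma$. Its curvature
\[
\alpha=\chi\,d\gamma_1+(1-\chi)\,d\gamma_2+d\chi\wedge(\gamma_1-\gamma_2)
\]
is cohomologous to $e$ and satisfies $|\alpha|\leq C(\theta^2+v^2)^{-1}$. Testing with $\alpha^j$ gives, for $j\geq1$,
\[
N_j[s]\leq C\theta^{2m+3-4j}I(s),\qquad I(s)=\int\frac{dr}{\theta^2+v^2}.
\]
By \eqref{dr}, $I(s)\leq CA/\theta$. This is the upper bound in \eqref{Nj}, and the lower bound follows from \eqref{dual}. For $s=A^2\theta$ we have $A\min(1,v/s)\leq A(v/s)^{1/2}=(v/\theta)^{1/2}$. Hence $I(A^2\theta)\leq C/\theta$ and $N_1[A^2\theta]\leq C\theta^{2m-2}$.

Now let $s=0$. The arc $\theta\leq v\leq2\theta$ has length at least $A\theta/2$, because $F_2$ varies by at least this amount. Over this arc the level sets of $r$ are copies of the $(2m+1)$-manifold $(S^{2m-1}\times S^3)/S^1$, with metrics uniformly equivalent to $\theta^2$ times a fixed one. The class of $e$ is nonzero on this manifold, by the Gysin sequence and $b_1(S^{2m-1}\times S^3)=0$. Any closed representative of $e$ thus has squared norm at least $c\,\theta^{2m-3}$ on each of these level sets. Integrating in $r$ gives $N_1[0]\geq cA\theta^{2m-2}$, which proves \eqref{N1}.
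\end{proof}

\begin{prop}\label{well}
Let $0<\lambda<1$ and $\eta>0$. There exist $A$, $\theta$ and a smooth function $\psi:\R^p\to[0,A^2\theta]$, compactly supported in $\{|y|<2\}$, such that
\begin{enumerate}
\item $A\max(|\psi|,|d\psi|,|\Hess\psi|)\leq\eta$;
\item the family $\bar g_y=\bar g(\psi(y))$ satisfies \eqref{hyp};
\item the associated operator has $\sigma(L)=\{\lambda\}\cup[1,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B_r$ for the ball of radius $r$ about $0\in\R^p$. Take $\psi=cA^2\theta\chi$, where $c\in[0,1]$, $0\leq\chi\leq1$, $\chi=1$ on $B_1$, and $\chi$ is supported in $B_{1+\vartheta}$ with $0<\vartheta<1$. We choose $A,\vartheta,\chi,\theta,c$ in this order. By Lemma \ref{norms}, with a constant depending only on $n$,
\[
\nu\leq C,\qquad (CA^2)^{-1}\leq\mu\leq CA^2 .
\]
Moreover $\mu$ is constant on $B_1$, and this constant is at least $A/C$ when $c=1$.

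Insert in \eqref{L} a fixed function which equals $1$ on $B_2$ and is supported in $B_3$. For $c=1$ this gives $\inf\sigma(L)\leq C/A$. We fix $A$ so that this is less than $\lambda$.

Suppose that $\int_{B_1}u=0$. The Poincar\'e inequality for convex domains \cite{PW} gives $\int_{B_1}u^2\leq\frac12\int_{B_1}|\nabla u|^2$. The trace inequality on $\partial B_1$ and integration along rays give
\[
\int_{B_{1+\vartheta}\setminus B_1}u^2\leq C\vartheta\int_{B_{1+\vartheta}}|\nabla u|^2 .
\]
Therefore
\[
\int_{B_{1+\vartheta}}\mu u^2\leq\Big(\frac12+CA^4\vartheta\Big)\int_{B_{1+\vartheta}}\mu|\nabla u|^2 .
\]
Fix $\vartheta$ with $CA^4\vartheta\leq1/2$, and then fix $\chi$. Since $\mu=\nu=1$ outside $B_{1+\vartheta}$, the quotient \eqref{L} is at least $1$ on a subspace of codimension one. So $L$ has at most one eigenvalue below $1$, for every $c$.

Condition (1) holds for small $\theta$. So does (2), since by Lemma \ref{norms} the number $a^2N_{j+1}(y)/N_j(y)$ is at least $\theta\cdot\theta^{-4}$ times a positive constant independent of $\theta$. Fix such a $\theta$. The bottom of $\sigma(L)$ depends continuously on $c$. It equals $1$ at $c=0$ and is less than $\lambda$ at $c=1$, so it equals $\lambda$ for some $c$.
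\end{proof}

\section{Construction of the Positively Curved Metric}\label{S4}

For a symmetric bilinear form $H$ write $H^{\wedge2}(v,w)=H(v,v)H(w,w)-H(v,w)^2$. Let $\Rm(v,w)$ be the sectional curvature of $v\wedge w$ multiplied by $|v\wedge w|^2$. By the Gauss equation, the corresponding quantity for a graph metric $g+dU^2$ is
\begin{equation}\label{Gauss}
\Rm_g(v,w)+\frac{(\Hess U)^{\wedge2}(v,w)}{1+|dU|^2}.
\end{equation}
We call a function \emph{strictly convex} if its Hessian is positive definite. In nonnegative curvature, the graph and the regular level sets of such a function have positive curvature.

If $g$ is invariant under a circle action with generator $\xi$, its \emph{Cheeger deformation} $g^{[\ell]}$, $0<\ell\leq\infty$, is defined by
\[
(g^{[\ell]})^{-1}=g^{-1}+\ell^{-2}\xi\otimes\xi,\qquad\text{that is,}\qquad g^{[\ell]}=g-\frac{(\xi^\flat)^2}{\ell^2+|\xi|^2}.
\]
It is the quotient by the diagonal action of the product with a circle of radius $\ell$ \cite{Ch}. It therefore preserves nonnegative curvature. By lifting geodesics horizontally, one sees that it also preserves the strict convexity of invariant functions.

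The two formulas show that $g^{[\ell]}$ is nondecreasing in $\ell$, and that the deformation preserves $\Lambda$-equivalence. It commutes with restriction to invariant submanifolds and with adding $dU^2$ for invariant $U$. For an invariant metric $g$ on $\Sigma$ with quotient $\bar g$, and for $\ell\leq\eps$,
\begin{equation}\label{berger}
(\eps^2g)^{[\ell]}\ \text{ is $(1+O(\ell/\eps))$-equivalent to }\ \eps^2\bar g+\ell^2\gamma^2,
\end{equation}
uniformly for $g$ in a compact family. Indeed, if $g=\bar g+|\xi|^2\gamma'^2$, then the left side is $\eps^2\bar g+(\eps^{-2}|\xi|^{-2}+\ell^{-2})^{-1}\gamma'^2$, and $\gamma'-\gamma$ is a form on $\PP$.

Let $B=\{|Z|<1\}\subset\C^{m+2}$ and $x=|Z|^2$. We say that a metric $g$ and a function $U$ on $B$ form an \emph{admissible pair} if $U$ is strictly convex and
\begin{equation}\label{adm}
\Rm_g(v,w)+\frac{(\Hess U)^{\wedge2}(v,w)}{2+|dU|^2}>0\qquad\text{whenever }v\wedge w\neq0 .
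\end{equation}
The next two lemmas let us change the metric first across the level sets of $x$, and then along a Euclidean factor.

\begin{lem}\label{stretch}
Let $g_\tau$, $0\leq\tau\leq3$, be a smooth nondecreasing family of nonnegatively curved metrics on $B$, for each of which $x$ is strictly convex. Let $J\subset(0,1)$ be a compact interval, and let $b:[0,1)\to[0,3]$ be smooth, nonincreasing, and locally constant off $J$. There is a constant $C$ with the following property. If $\Phi'>0$ and $\Phi''\geq0$ on $[0,1)$, while $\Phi'\geq C$ and $\Phi''\geq C\Phi'$ on $J$, then $(g_{3-u\,b(x)},\Phi(x))$ is admissible for every $u\in[0,1]$.
\end{lem}

\begin{proof}
Where $x\notin J$ the metric is locally one of the $g_\tau$, and the claim is clear. Consider the compact set where $x\in J$, and put $\tau(x)=3-u\,b(x)$. For a nonzero vector $v$ tangent to a level set of $x$, the formula for the Christoffel symbols gives
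\[
\Hess x(v,v)=\Hess_{g_\tau}x(v,v)+\tfrac12\tau'(x)|dx|^2\,\partial_\tau g_\tau(v,v)>0 ,
\]
where $\tau$ is frozen in the first term on the right. Each level set carries the metric induced by a single $g_\tau$, so it has positive curvature. By the Gauss equation, the expression
\begin{equation}\label{aux}
\Rm(v,w)+|dx|^{-2}(\Hess x+C_0\,dx^2)^{\wedge2}(v,w)
\end{equation}
is therefore positive on planes tangent to the level sets.

Any plane has an orthonormal basis $v,w$ with $dx(v)=0$, and then
\[
(\Hess x+C_0\,dx^2)^{\wedge2}(v,w)=(\Hess x)^{\wedge2}(v,w)+C_0\Hess x(v,v)\,dx(w)^2 .
\]
By compactness we can choose $C_0$ so that, for all $u$, the form $\Hess x+C_0\,dx^2$ is positive definite and \eqref{aux} is positive on all planes. If $\Phi''\geq C_0\Phi'$, the left side of \eqref{adm} is at least \eqref{aux} with $|dx|^2$ replaced by $|dx|^2+2(\Phi')^{-2}$. This is positive for large $\Phi'$.
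\end{proof}

\begin{lem}\label{slow}
Let $(g^t,U^t)$, $t\in\R^{p-1}$, be a smooth family of admissible pairs. Assume that outside a fixed compact subset of $B$ the metric $g^t$ is Euclidean and $U^t$ is independent of $t$. Then the following holds for all large $R$. If $|d\varphi|\leq1/2$ and $\Hess\varphi\geq R^{-3/2}dt^2$ on $\{|t|\leq2R\}$, the metric
\[
g^{t/R}+dt^2+dh^2,\qquad h=U^{t/R}+\varphi(t),
\]
has positive curvature on $B\times\{|t|\leq2R\}$.
\end{lem}

\begin{proof}
Outside the compact subset this is the graph of a strictly convex function over a flat domain. Over the compact subset, let $G=g^{t/R}+dt^2$ and $U=U^{t/R}$. Compare the curvature tensor of $G$ with that of $g^{t/R}$, and compare $\Hess_Gh$ with $\Hess U+\Hess\varphi$, where $\Hess U$ is computed on $B$ for fixed $t$. In both cases, a component of the difference with $j$ indices in the $t$-directions is $O(R^{-\max(1,j)})$. Both differences therefore have norm $O(R^{-1/4})$ in the auxiliary metric $G_*=g^{t/R}+R^{-3/2}dt^2$.

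The form $H=\Hess U+R^{-3/2}dt^2$ is uniformly equivalent to $G_*$, so $\Hess_Gh\geq(1-O(R^{-1/4}))H$. Also $|dh|_G^2\leq1+|dU|^2$ for large $R$. Let $v,w$ be $G_*$-orthonormal, with components $v',w'$ tangent to $B$. Decomposing $v\wedge w$ by the number of $t$-indices gives
\[
H^{\wedge2}(v,w)\geq(\Hess U)^{\wedge2}(v',w')+c\,(1-|v'\wedge w'|^2).
\]
By \eqref{adm} and compactness, the expression \eqref{Gauss} for $(G,h)$ is then at least
\[
c\,|v'\wedge w'|^2+c\,(1-|v'\wedge w'|^2)-O(R^{-1/4}),
\]
with $c>0$ independent of $R$ and $\varphi$.
\end{proof}

We now construct $M$. After rescaling we may assume that $[1,\infty)\subset S$. Choose numbers $\lambda_i\in(0,1)$, indexed by $i\geq30$, whose set of subsequential limits is $S\cap[0,1]$. Put
\[
\Phi_0(x)=-\log(1-x),\qquad \eta_i=e^{-i-4}\,2^{-i}/240 .
\]
Steps 1 and 2 are carried out separately for each $i$, and we omit most indices there.

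\subsection*{Step 1: a monotone path of metrics}
Take $A,\theta,\psi$ from Proposition \ref{well} for $\lambda_i$ and $\eta_i$, and let $a$ be the corresponding constant in \eqref{W}. Choose $\varrho>0$ small, and then $\eps>0$ small. Their sizes are specified in Lemmas \ref{model} and \ref{fiber}, by conditions that do not involve any later choice.

Use the coordinates $Z$ of Lemma \ref{convex} to regard the metric $g$ of \eqref{gf} as a metric on $\bar B$, so that $x=f(z,0)$. The metrics $\sum g_{\alpha\beta}(rZ)\,dZ^\alpha dZ^\beta$, $1\geq r\geq0$, join $g$ to a metric with constant coefficients, which we join linearly to $|dZ|^2$. All these metrics have nonnegative curvature and make $x$ strictly convex. Multiplying by a rapidly increasing function of the parameter, we obtain a nondecreasing path $\tilde g_\tau$, $1\leq\tau\leq2$, from $g$ to a multiple of $|dZ|^2$. It does not depend on $\eps$. Define
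\[
g_\tau=\begin{cases}(\eps^2g)^{[\ell(\tau)]},&0\leq\tau\leq1,\\ \eps^2\tilde g_\tau,&1\leq\tau\leq2,\\ c(\tau)|dZ|^2,&2\leq\tau\leq3.\end{cases}
\]
Here $\ell(\tau)^{-2}$ decreases smoothly from $(a\eps^2)^{-2}$ to $0$, and $c(\tau)$ increases to $1$ from the value that matches $\eps^2\tilde g_2$. We parametrize each piece to be stationary near its endpoints. This family satisfies the hypotheses of Lemma \ref{stretch}.

\subsection*{Step 2: a path of admissible pairs}
Let $J=[1-e^{-3i},1-e^{-4i}]$, and let $b$ decrease from $3$ to $0$ across $J$. Choose $\Phi_i$ as in Lemma \ref{stretch}, such that also
\begin{gather*}
\Phi_i=\Phi_0+c_i\ \text{ on }[0,1-e^{-2i}],\qquad \Phi_i=\Phi_0\ \text{ near }1,\\
\Phi_i'\geq i\max|b'|\ \text{ on }J,
\end{gather*}
where $c_i$ is a constant. This is possible because $\Phi_0'\to\infty$ at $1$: take $\Phi_i'$ to be a large multiple of $e^{Cx}$ on $J$, and interpolate monotonically. Note that $\Phi_i'\geq1$ everywhere.

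Join $(|dZ|^2,\Phi_0(x))$ linearly to $(|dZ|^2,\Phi_i(x))$, and continue along $(g_{3-u\,b(x)},\Phi_i(x))$, $0\leq u\leq1$. Parametrize this path smoothly by $|t|$, so that it is at its initial pair for $|t|\geq3/2$ and at its final pair for $|t|\leq1$. The resulting family $(g_i^t,U_i^t)$ satisfies the hypotheses of Lemma \ref{slow}. Fix $R_i$ as in that lemma, with $12R_i^{-1/2}\leq2^{-i}$.

\subsection*{Step 3: the manifold $M_0$}
Choose $t_i\in\R^{p-1}$ so that the balls $|t-t_i|\leq2R_i$ are disjoint. Write $\langle t\rangle_R=(R^2+|t|^2)^{1/2}$ and set
\[
\varphi(t)=\sum_i\Big[2^{-i}\big(\langle t-t_i\rangle_1-\langle t_i\rangle_1\big)+12R_i^{-1/2}\big(\langle t-t_i\rangle_{R_i}-\langle t_i\rangle_{R_i}\big)\Big].
\]
This function is smooth, with $|d\varphi|\leq\frac12$ and $0<\Hess\varphi\leq\frac12dt^2$. For $|t|\leq2R$ we have $\Hess\langle t\rangle_R\geq(12R)^{-1}dt^2$. Hence $\Hess\varphi\geq R_i^{-3/2}dt^2$ for $|t-t_i|\leq2R_i$, and $\Hess\varphi\geq\frac1{12}2^{-i}dt^2$ for $|t-t_i|\leq2$.

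Over the $i$-th ball use the pair $(g_i^{(t-t_i)/R_i},U_i^{(t-t_i)/R_i})$, and elsewhere use $(|dZ|^2,\Phi_0(x))$. Call the result $(g^t,U^t)$, and let $M_0$ be $B\times\R^{p-1}$ with the metric
\begin{equation}\label{M0}
g^t+dt^2+dh^2,\qquad h=U^t+\varphi(t).
\end{equation}
It has positive curvature, by Lemma \ref{slow} over the balls and by \eqref{Gauss} elsewhere. The map $y=(h,t):M_0\to\R^p$ is proper and $1$-Lipschitz, so $M_0$ is complete.

The parameter $\tau=3-u\,b(x)$, extended by the value $3$, is a smooth function of $(x,t)$ on $M_0$. Over the $i$-th ball the set $\{\tau<3\}$ is relatively compact. On this set $h=\Phi_i(x)+\varphi(t)$, so $|dx|\leq2/\Phi_i'$. Consequently
\begin{equation}\label{dtau}
|d\tau|=O(1/i)\qquad\text{over the $i$-th ball.}
\end{equation}

\subsection*{Step 4: inserting the wells}
Let
\[
y_i=(i+c_i+\varphi(t_i),\,t_i),\qquad \Theta_i(y)=1-e^{-(h-\varphi(t)-c_i)} .
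\]
For $|y-y_i|<i/4$ we have $|t-t_i|<R_i$ and $i/2<h-\varphi(t)-c_i<3i/2$. On this part of $M_0$ it follows that $x<1-e^{-2i}$ and $\tau=0$. It is therefore isometric to the hypersurface $f(z,0)=\Theta_i(y)$ in the nonnegatively curved product
\[
\big(B\times\{|y-y_i|<i/4\},\ (\eps^2g)^{[a\eps^2]}+dy^2\big).
\]
For each $i$ we replace it by the hypersurface
\begin{equation}\label{hyper}
f\big(z,\ \Theta_i(y)\psi(y-y_i)\big)=\Theta_i(y),
\end{equation}
and we call the resulting manifold $M$. The change takes place only in the sets $\{|y-y_i|\leq2\}$, which we call the \emph{wells}.

\begin{prop}\label{positive}
The manifold $M$ is complete, diffeomorphic to $\R^n$, and has positive sectional curvature.
\end{prop}

\begin{proof}
We have $f(z,s)\geq f(z,0)$ and $f(0,s)\leq A|s|$. Hence \eqref{hyper} is a smooth radial graph over $\{|y-y_i|<i/4\}\times\Sigma$, on which $Z\in B$. So $M$ is diffeomorphic to $M_0$, and $y$ is still proper and $1$-Lipschitz.

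It remains to check the curvature in the wells. For $|y-y_i|\leq2$,
\[
-\Hess\Theta_i=e^{-(h-\varphi-c_i)}\big((dh-d\varphi)^2+\Hess\varphi\big)\geq \frac{e^{-i-4}2^{-i}}{48}\,dy^2=5\eta_i\,dy^2 .
\]
There $\Theta_i$ and its first two derivatives have norm at most $1$, so the function $s(y)=\Theta_i(y)\psi(y-y_i)$ satisfies $A|\Hess s|\leq4\eta_i$. For the metric $\eps^2g+dy^2$, the Hessian of $f(z,s(y))-\Theta_i(y)$ on a vector $(v,w)$ is
\[
\Hess f\big((v,ds(w)),(v,ds(w))\big)+\big(\partial_sf\,\Hess s-\Hess\Theta_i\big)(w,w).
\]
It does not depend on $\eps$, since the Levi-Civita connection does not. By Lemma \ref{convex} the first term is nonnegative, and positive if $v\neq0$. As $|\partial_sf|\leq A$, the second is at least $\eta_i|w|^2$. Thus the function is strictly convex, and it remains so after the Cheeger deformation. Its level set \eqref{hyper} has positive curvature.
\end{proof}

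\section{Computation of the Spectrum}\label{S5}

Let $W_i$ be the model \eqref{W} for the family $\bar g(\psi(y-y_i))$, with the data of the $i$-th stage. Outside its well, $W_i$ coincides with the model for the constant family $\bar g(0)$. The latter is a Riemannian product with $\R^p$, so its $k$-form spectrum is a half-line $[a_i,\infty)$.

\begin{lem}\label{model}
If $\varrho$ and then $\eps$ are sufficiently small, the following hold.
\begin{enumerate}
\item The distance from $\sigma(k,W_i)$ to $\{\lambda_i\}\cup[1,\infty)$ is at most $1/i$, and $|a_i-1|\leq1/i$.
\item The metrics of $M$ and $W_i$ are $(1+1/i)$-equivalent over $|y-y_i|<i/4$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from Propositions \ref{adiab} and \ref{well}.

When $\varrho=0$, homogeneity shows that the fiber of \eqref{hyper} over $y$ is $X(\psi(y-y_i))$ dilated by $\Theta_i(y)\in(1-e^{-i/2},1)$. For small $\varrho$, the quotient metric induced by $g$ on this fiber is therefore $(1+\frac1{2i})$-equivalent to $\bar g(\psi(y-y_i))$.

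The function defining the radial graph depends on $y$ only through $\Theta_i$ and $\psi$, so its first derivatives are bounded independently of $\eps$ and $\varphi$. The metric induced by $\eps^2g+dy^2$ is thus $(1+O(\eps))$-equivalent to the orthogonal sum of $dy^2$ and the fiber metrics. Applying the Cheeger deformation with $\ell=a\eps^2$ and using \eqref{berger} proves the second statement.
\end{proof}

Next we show that the remainder of the construction creates no essential spectrum below $1$. The complement of $\{Z=0\}$ in $M_0$ is fibered by spheres over the $p$-dimensional space of the variables $(x,t)$. We let $K^\circ$ act on these fibers through the trivialization $Z/|Z|$. Over the $i$-th ball we also use the contraction $K_i$ given by Lemma \ref{sharpK} for $\bar g_0=\bar g(0)$, acting through the trivialization $z/|z|$.

\begin{lem}\label{fiber}
If $\varrho$ and then $\eps$ are sufficiently small at each stage, the following hold on $M_0$.
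\begin{enumerate}
\item $K^\circ$ has norm at most $1$ on every fiber with $\tau\geq1$.
\item Over the $i$-th ball, $K_i$ has norm at most $1+1/i$ on every fiber with $\tau\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
The term $dt^2+dh^2$ in \eqref{M0} is pulled back from the $(x,t)$-space. Where $\tau\geq2$, the metric is therefore an orthogonal sum with round fibers of radius at most $1$, and (1) holds.

The function $x$ has a nondegenerate minimum at the origin, and positive radial derivative elsewhere, in both sets of coordinates. In either trivialization, the metrics $\tilde g_\tau$ are thus $C$-equivalent to $(d\sqrt x)^2+x\,g_\Sigma$. Here $g_\Sigma$ is the round metric and $C$ is independent of $\eps$. Where $1\leq\tau\leq2$, both contractions consequently have norm $O(\eps)$.

It remains to estimate $K_i$ where $\tau\leq1$. There the metric is
\[
(\eps^2g)^{[\ell]}+dt^2+dh^2,\qquad \ell\geq a\eps^2 .
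\]
It is uniformly equivalent to an orthogonal sum with fiber metrics $\eps^2x\,\bar g_0+\min(\ell,\eps\sqrt x)^2\gamma^2$. By Lemma \ref{sharpK},
\[
\|K_i\|\leq C\big(\eps^2x/\ell+\eps\big).
\]
For small $\eps$ this is at most $1$ if $\ell\geq\eps^{3/2}$, or if $x\leq x_0$, where $x_0>0$ is independent of $\eps$.

Suppose that $x\geq x_0$ and $\ell\leq\eps^{3/2}$. Let $\bar g^x$ be the quotient metric induced by $g$ on the level set $\{f(\cdot,0)=x\}$. Since $dh=\Phi_i'\,dx+d\varphi$ and $\Phi_i'\geq1$, we have $dx^2\leq2(dh^2+dt^2)$. The terms of $\eps^2g$ involving $dx$ can thus be discarded at the cost of a factor $1+O(\eps)$. By \eqref{berger}, the metric is $(1+O(\sqrt\eps))$-equivalent to $dt^2+dh^2+\eps^2\bar g^x+\ell^2\gamma^2$. Lemma \ref{sharpK} now gives
\[
\|K_i\|\leq a^{-1}\kappa(\bar g^x)+O(\sqrt\eps).
\]

We finish by showing that $\sup_{0<x\leq1}\kappa(\bar g^x)\to a$ as $\varrho\to0$. By \eqref{dual}, \eqref{kappa} and \eqref{hyp} we have $\kappa(\bar g_0)=a$. Let $\kappa_1(x)$ be the value of $\kappa(\bar g^x)$ for $\varrho=1$. By homogeneity, its value for general $\varrho$ is $\varrho^2\kappa_1(x/\varrho)$. The function $\kappa_1$ is bounded on bounded intervals, since there $\bar g^x$ is uniformly equivalent to $x\,\bar g_0$. Also $\kappa_1(x)/x^2\to a$ as $x\to\infty$, because $\bar g^1\to\bar g_0$ as $\varrho\to0$. These two facts prove the claim.
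\end{proof}

We fix $\varrho$ and $\eps$ at each stage so that both lemmas hold, which completes the definition of $M$. By Lemma \ref{model}(2) and a partition of unity, there is a metric on $M$ which equals that of $W_i$ over $|y-y_i|<i/5$ for every $i$, and whose ratio to the given metric tends to $1$ at infinity. Call this Riemannian manifold $M'$. By Lemma \ref{asym},
\begin{equation}\label{MM'}
\ess(k,M)=\ess(k,M').
\end{equation}

\begin{prop}\label{lower}
For every $\eta>0$ there is a compact subset of $M'$ such that
\[
Q(\omega)\geq(1-\eta)\|\omega\|^2
\]
for every smooth compactly supported $k$-form whose support avoids this set and all the wells.
\end{prop}

\begin{proof}
The submanifold $\{Z=0\}$ has codimension greater than two. By approximation in $H^1$, we may assume that the support of $\omega$ avoids it as well. Choose smooth functions $\chi_1,\chi_2$ of $\tau$, supported in $\{\tau<2\}$ and $\{\tau>1\}$ respectively, with $\chi_1^2+\chi_2^2=1$. By \eqref{IMS} and \eqref{dtau},
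\[
Q(\omega)\geq Q(\chi_1\omega)+Q(\chi_2\omega)-o(1)\|\omega\|^2,
\]
where $o(1)\to0$ as the compact set exhausts $M'$.

Off the wells, the ratio of the metrics of $M'$ and $M_0$ tends to $1$ at infinity. Apply Lemmas \ref{contr} and \ref{fiber} to $\chi_2\omega$ with $K^\circ$, and to the part of $\chi_1\omega$ over the $i$-th ball with $K_i$. Only large $i$ occur, since each of the sets $\{\tau<2,\ |t-t_i|\leq 2R_i\}$ is relatively compact. We get $Q(\chi_j\omega)\geq(1-o(1))\|\chi_j\omega\|^2$ for $j=1,2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{positive}, \eqref{MM'} and Hodge duality, it suffices to show that $\ess(k,M')=S$.

Let $\lambda>1$. For large $i$ we have $\lambda>a_i$. The product to which $W_i$ reduces outside its well then has a solution of $\Delta\omega=\lambda\omega$ of the form $e^{\sqrt{-1}\,\zeta\cdot y}dy^I\wedge\beta$, where $|\zeta|^2\leq\lambda$ and $\beta$ is an eigenform of the fiber. Cut it off over a ball of radius $i/20$ contained in $\{2<|y-y_i|<i/5\}$. This yields disjointly supported forms on $M'$ with $\|(\Delta-\lambda)\omega_i\|=O(1/i)\|\omega_i\|$. Since the essential spectrum is closed, $[1,\infty)\subset\ess(k,M')$.

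Now let $0\leq\lambda<1$. Choose functions $\chi_i(y)$ with values in $[0,1]$, equal to $1$ for $|y-y_i|\leq i/10$, supported in $|y-y_i|<i/5$, and with $|d\chi_i|=O(1/i)$. They define a function $\chi$ on $M'$ and on the disjoint union $W=\bigsqcup W_i$. These two manifolds are isometric near the support of $\chi$. Call a sequence of smooth compactly supported $k$-forms $\omega_j$ \emph{escaping} if
\[
\|\omega_j\|=1,\qquad\|(\Delta-\lambda)\omega_j\|\to0,
\]
and the supports eventually avoid each compact set (on $M'$), or each component (on $W$).

For an escaping sequence on either manifold, \eqref{IMS} gives
\[
Q((1-\chi)\omega_j)=\lambda\|(1-\chi)\omega_j\|^2+o(1).
\]
The left side is at least $(1-o(1))\|(1-\chi)\omega_j\|^2$. On $M'$ this is Proposition \ref{lower}, and on $W$ it follows from $a_i\to1$. As $\lambda<1$, we conclude that $\|(1-\chi)\omega_j\|\to0$, so $\|\chi\omega_j\|\to1$.

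Moreover, $[D,\chi]$ has pointwise norm $|d\chi|$, which tends to zero on the support of $\omega_j$, and $Q(\omega_j)$ is bounded. Hence, uniformly in the test form $\beta$,
\[
|((\Delta-\lambda)\chi\omega_j,\beta)|\leq o(1)\big(\|\beta\|^2+Q(\beta)\big)^{1/2}.
\]
Only the restriction of $\beta$ to the support of $\chi$ enters this estimate, so it holds on both manifolds. In other words,
\begin{equation}\label{weak}
\|(\Delta+1)^{-1/2}(\Delta-\lambda)\chi\omega_j\|\to0\qquad\text{on both $M'$ and $W$.}
\end{equation}

If $\lambda\in\ess(k,M')$, there is an escaping sequence on $M'$. By \eqref{weak} and the spectral theorem, $\lambda$ lies in the closure of $\bigcup_{i\geq i_0}\sigma(k,W_i)$ for every $i_0$. By Lemma \ref{model}(1), it is a subsequential limit of the $\lambda_i$.

Conversely, if $\lambda$ is such a limit, Lemma \ref{model}(1) provides an escaping sequence on $W$. The supports of the forms $\chi\omega_j$ leave every compact subset of $M'$, so \eqref{weak} shows that $\lambda\in\ess(k,M')$.

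Therefore $\ess(k,M')\cap[0,1)=S\cap[0,1)$, and the proof is complete.
\end{proof}

Taking $S=\{0\}\cup[1,\infty)$ gives the following.

\begin{corl}
The connectedness conjecture \cite[Conjecture 1.6]{CL2} fails in every dimension $n\geq9$, even for complete metrics of positive sectional curvature on $\R^n$.
\end{corl}

\end{document}
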